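\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The Ein--Lazarsfeld conjecture and fixed loci]
{The Ein--Lazarsfeld conjecture for group actions with small fixed locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

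\begin{abstract}
We prove the Ein--Lazarsfeld conjecture on Seshadri constants for ample line bundles on projective varieties on which a connected solvable group acts with a fixed locus of dimension at most two. If the fixed locus has dimension at most one, we prove it for all nef and big line bundles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Seshadri constant $\eps(L;x)$ measures the positivity of a nef line bundle $L$ at a point $x$ \cite{demailly}. The work of Ein, K\"uchle and Lazarsfeld \cite{EL,EKL} led to the following conjecture, see \cite[Conjecture 5.2.4]{PAG}:

\begin{conjecture}\label{conj}
Let $L$ be a nef and big line bundle on a complex projective variety $X$. Then $\eps(L;x)\geq 1$ for a very general point $x\in X$.
\end{conjecture}

For curves there is nothing to prove, and the case of surfaces is due to Ein and Lazarsfeld \cite{EL}. In dimension $n$, Ein, K\"uchle and Lazarsfeld obtained the bound $1/n$ \cite{EKL}. Nakamaye improved this for ample line bundles on smooth varieties, reaching $1/2$ for threefolds \cite{nakamaye}. The conjecture is easy if $L$ is globally generated, and hence for toric varieties. Broustet derived further cases from effective non-vanishing theorems \cite{broustet}, and Ito obtained lower bounds from toric degenerations \cite{ito}.

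We consider varieties $X$ with an action of a connected solvable linear algebraic group $G$, for instance a torus or the additive group. The fixed locus $X^G$ is non-empty by Borel's theorem. We show that it is the dimension of $X^G$ which matters for Conjecture \ref{conj}, rather than that of $X$:

\begin{theorem}\label{thm:main}
Let a connected solvable linear algebraic group $G$ act on a projective variety $X$, and let $L$ be a line bundle on $X$. Assume one of the following:
\begin{enumerate}
\item $L$ is ample and $\dim X^G\leq 2$;
\item $L$ is nef and big and $\dim X^G\leq 1$.
\end{enumerate}
Then $\eps(L;x)\geq 1$ for a very general point $x\in X$.
\end{theorem}

There is no condition on the dimension or the singularities of $X$, and the orbits of $G$ may have any codimension. Thus the theorem covers every variety with a $\CC^*$-action having finitely many fixed points. For ample $L$, it also covers all varieties of complexity at most two under a torus or a reductive group, all manifolds with a vector field whose zero locus is non-empty of dimension at most two, and all threefolds with a non-trivial action of $\Ga$ or $\Gm$; see Corollary \ref{cor:classes}.

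Theorem \ref{thm:main} follows from an inequality which holds for fixed loci of any dimension. We write $\eps(X,L)$ for the Seshadri constant at a very general point.

\begin{theorem}[Localization]\label{thm:loc}
Let $G$ and $X$ be as above, and let $L$ be nef and big. Assume that the restriction of $L$ to each subvariety of $X^G$ is big or numerically trivial. Then
\[
\eps(X,L)\geq \min\Big\{1,\ \inf_F\eps(F,L|_F)\Big\},
\]
where $F$ ranges over the positive-dimensional subvarieties of $X^G$ on which $L$ is big. In particular, if $L$ is ample and $\dim X^G\leq f$ with $f\geq1$, then $\eps(X,L)\geq 1/f$.
\end{theorem}

The proof has two ingredients. First, taking limits along orbits gives a rational map $\rho$ from $X$ to $X^G$, and every nef line bundle $L$ is the sum of $\rho^*L$ and an effective invariant divisor with \emph{integer} coefficients, see Proposition \ref{prop:limit}. Second, a Seshadri constant can only drop under specialization, so we are free to move the point into a component of this divisor. Depending on the positivity of $\rho^*L$, we pass either to such a component or to a fiber of $\rho$. Both are invariant under $G$, and neither step loses anything in the bound, so we can argue by induction.

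In \S\ref{sec:prelim} we collect the facts on Seshadri constants and group actions that we use. The limit map is constructed in \S\ref{sec:limit}, and \S\ref{sec:estimates} contains the two estimates for the inductive step. The theorems are proved in \S\ref{sec:proof}, together with consequences for adjoint bundles and the Gromov width. We end in \S\ref{sec:sharp} with examples showing in which respects the results are optimal. All varieties are irreducible, reduced, and defined over $\CC$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Seshadri constants}
Our reference is \cite[Chapter 5]{PAG}. Let $L$ be a nef line bundle on a projective variety $Y$, and let $y$ be a smooth point of $Y$. Then
\[
\eps(L;y)=\inf_{C\ni y}\frac{L\cdot C}{\mult_yC},
\]
the infimum being taken over all irreducible curves through $y$. If $\mu$ is the blowup of $y$ and $D_y$ its exceptional divisor, then $\eps(L;y)$ is also the largest $t\geq 0$ for which $\mu^*L-tD_y$ is nef \cite[Proposition 5.1.5]{PAG}. We define
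\[
\eps(Y,L)=\sup\{\eps(L;y)\mid y\in Y\text{ smooth}\},
\]
with the convention that both quantities are $\infty$ if $Y$ is a point. The following standard fact (compare \cite[\S1]{EKL}) shows that this agrees with the notation of the introduction.

\begin{lemma}\label{lemma:general}
We have $\eps(L;y)=\eps(Y,L)$ for all $y$ outside a countable union of proper closed subsets of $Y$. If $\pi:Y'\to Y$ is a birational morphism of projective varieties, then $\eps(Y',\pi^*L)=\eps(Y,L)$.
\end{lemma}

\begin{proof}
Fix an ample line bundle $A$ and rational numbers $\delta>0$ and $0<t<\eps(Y,L)$. Choose a smooth point $y_0$ with $\eps(L;y_0)\geq t$. For $y=y_0$ and small rational $\eta>0$, the class
\[
\mu^*(L+\delta A)-tD_y=\big(\mu^*L-(t-\eta)D_y\big)+\big(\delta\mu^*A-\eta D_y\big)
\]
is the sum of a nef and an ample class. Ampleness is open in families, so this class is ample for all $y$ in a dense open set. Intersecting these sets over the countably many pairs $(\delta,t)$ proves the first claim. The second claim follows, since curves through a point near which $\pi$ is an isomorphism correspond to their strict transforms, with the same degree and multiplicity.
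\end{proof}

We need two known lower bounds.

\begin{theorem}[\cite{EL,EKL}]\label{thm:known}
Let $L$ be a nef and big line bundle on a projective variety $F$ of dimension $f\geq 1$. Then $\eps(F,L)\geq 1/f$. If $f\leq 2$, then $\eps(F,L)\geq1$.
\end{theorem}

\begin{proof}
The first claim is \cite[Theorem 1]{EKL}. The claim for surfaces is stated in \cite{EL} for ample bundles on smooth surfaces, and we recall why the proof applies in general. By Lemma \ref{lemma:general} we may assume that $F$ is smooth. If $\eps(F,L)<1$, then, since the Hilbert scheme has countably many components, there are an integer $m$ and a family of pointed irreducible curves $(C_t,y_t)$ sweeping out $F$, with $\mult_{y_t}C_t\geq m$ and $L\cdot C_t\leq m-1$. As $L$ is big, $L\cdot C_t>0$, so $m\geq2$. By \cite[\S1]{EL}, the members of a non-trivial family of irreducible curves with a point of multiplicity at least $m$ satisfy $C_t^2\geq m(m-1)$. The Hodge index theorem now gives the contradiction
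\[
m(m-1)\leq L^2\cdot C_t^2\leq (L\cdot C_t)^2\leq (m-1)^2.\qedhere
\]
\end{proof}

\subsection{Solvable groups}\label{sec:groups}
From now on, $G$ is a connected solvable linear algebraic group. An action of $G$ on a variety lifts to the normalization. Since $G$ is connected, each irreducible component of a $G$-stable closed subset is $G$-stable.

If $G$ is non-trivial, it has a closed normal subgroup $H$ isomorphic to $\Ga$ or $\Gm$. This is clear for a torus. Otherwise the center of the unipotent radical is a non-zero vector space on which $G$ acts linearly, and the Lie--Kolchin theorem provides a stable line.

We regard $H$ as an open subset of $\PP^1$ with coordinate $t$. Conjugation by $g\in G$ is a scaling if $H=\Ga$ and is trivial if $H=\Gm$. In either case it extends to an automorphism $c_g$ of $\PP^1$ fixing $\infty$. The same is true of translation by an element of $H$.

Finally, $H$ has trivial Picard group, so every line bundle on a normal $H$-variety admits an $H$-linearization \cite[\S2.4]{KKLV}.

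\section{The Limit Map}\label{sec:limit}
In this section we compare a nef line bundle with its restriction to the fixed locus.

\begin{prop}\label{prop:limit}
Let $Y$ be a normal projective $G$-variety and $L$ a nef line bundle on $Y$. There exist a $G$-stable dense open set $U\subset Y$, a normal projective variety $Y'$, and morphisms $\pi,\rho:Y'\to Y$ with the following properties.
\begin{enumerate}
\item The morphism $\pi$ is an isomorphism over $U$. We identify $U$ with $\pi^{-1}(U)$.
\item The image of $\rho$ lies in $Y^G$, and $\rho$ is constant on the $G$-orbits in $U$.
\item There is an effective Cartier divisor $E$, supported in $Y'\setminus U$, with
\[
\pi^*L\cong\rho^*L\otimes\CO_{Y'}(E).
\]
\end{enumerate}
\end{prop}

For a torus acting on a smooth variety, one may think of $\rho$ as the projection of the open Bia\l ynicki-Birula cell onto its fixed component \cite{BB}. If $\rho$ is constant, the proposition says that $L$ has a non-zero section. A statement of this kind for complexity-one $T$-varieties appears in \cite[\S2.3]{AI}, where it is shown that a nef Cartier divisor has no base point at a contraction fixed point.

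We first treat a single one-dimensional subgroup.

\begin{lemma}\label{lemma:step}
In the situation of Proposition \ref{prop:limit}, let $H\subset G$ be a closed normal subgroup isomorphic to $\Ga$ or $\Gm$. There is a $G$-stable dense open set $U_1\subset Y$ on which
\[
r(y)=\lim_{t\to\infty}t\cdot y
\]
defines a $G$-equivariant morphism $r:U_1\to Y^H$. Let $\Gamma$ be the normalization of the closure of its graph, with projections $\pi_1,r_1:\Gamma\to Y$. Then
\[
\pi_1^*L\cong r_1^*L\otimes\CO_\Gamma(E_1)
\]
for an effective Cartier divisor $E_1$ supported in $\Gamma\setminus U_1$.
\end{lemma}

\begin{proof}
View the action $a:H\times Y\to Y$ as a rational map from the normal variety $\PP^1\times Y$ to $Y$. Its indeterminacy locus has codimension at least two, and so projects to a proper closed subset of $Y$. Let $U_1$ be the complement of this subset. Then $a$ is a morphism on $\PP^1\times U_1$, and $r(y)=a(\infty,y)$. The identity
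\[
a(c_g(t),gy)=g\cdot a(t,y)
\]
shows that $U_1$ is $G$-stable and that $r$ is equivariant. Translations of $H$ fix $\infty$, so $r(hy)=r(y)$ for $h\in H$. Together with equivariance, this gives $r(U_1)\subset Y^H$.

Next we construct $E_1$. Let $p:\PP^1\times Y\to Y$ be the projection. A linearization of $L$ is an isomorphism
\[
\varphi:a^*L\to p^*L\qquad\text{on }H\times Y.
\]
On the normal variety $(\PP^1\setminus\{0\})\times U_1$, we may regard $\varphi$ as a rational section of $p^*L\otimes a^*L^{-1}$. Its divisor is a multiple of the prime divisor $\{\infty\}\times U_1$. Hence there is an integer $w$ such that $t^{-w}\varphi$ is an isomorphism there. Restricting to $t=\infty$, we obtain an isomorphism
\[
\sigma:r^*L\to L|_{U_1}.
\]
This is a rational section of $\pi_1^*L\otimes r_1^*L^{-1}$ on $\Gamma$. Its divisor $E_1=E_1(L)$ is Cartier and supported outside $U_1$. Note that the construction makes sense for every linearized line bundle, and that $E_1(L)$ is additive under tensor products.

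It remains to show that $E_1$ is effective. Suppose first that $L$ is ample, and choose $k>0$ such that $L^k$ is globally generated. For $s\in H^0(Y,L^k)$, the section $\varphi^k(a^*s)$ lies in
\[
H^0(H\times Y,p^*L^k)=\CO(H)\otimes H^0(Y,L^k).
\]
Write it as a finite sum $\sum_i t^is_i$ with $s_i\in H^0(Y,L^k)$. Since $t^{-kw}\varphi^k(a^*s)$ is regular along $\{\infty\}\times U_1$, we have $s_i=0$ for $i>kw$, and
\[
\sigma^k(r^*s)=s_{kw}|_{U_1}.
\]
Thus $\sigma^k$ sends $r_1^*s$ to the regular section $\pi_1^*s_{kw}$. The sections $r_1^*s$ generate $r_1^*L^k$, so $\sigma^k$ is regular on $\Gamma$. As $\Gamma$ is normal, $\sigma$ is regular as well, that is, $E_1\geq0$.

If $L$ is only nef, fix a linearized ample line bundle $A$. Then $L^k\otimes A$ is ample, so $kE_1(L)+E_1(A)\geq0$ for every $k>0$. It follows that $E_1(L)\geq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
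We use induction on $\dim Y$. If $G$ acts trivially, take $U=Y'=Y$, $\pi=\rho=\mathrm{id}$, and $E=0$. Otherwise, we may divide by the kernel of the action and assume that $G$ is non-trivial and acts faithfully. Choose $H$ as in \S\ref{sec:groups} and apply Lemma \ref{lemma:step}.

Let $V$ be the normalization of $r_1(\Gamma)$, and $\nu:V\to Y$ the natural map. Then $V$ is a $G$-variety, and $\dim V<\dim Y$ because $r_1(\Gamma)\subset Y^H\neq Y$. Since $\Gamma$ is normal, $r_1$ factors as $\nu\circ\tilde r$ for a surjective morphism $\tilde r:\Gamma\to V$, which is equivariant on $U_1$. Applying the inductive hypothesis to $V$ and $\nu^*L$, we obtain $U_2\subset V$, morphisms $\pi_2,\rho_2:V'\to V$, and a divisor $E_2$.

Set $U=U_1\cap\tilde r^{-1}(U_2)$. This is a $G$-stable dense open set, and $\tilde r$ induces a morphism $U\to V'$. Let $Y'$ be the normalization of the closure of its graph in $\Gamma\times V'$. The projections $\alpha:Y'\to\Gamma$ and $\beta:Y'\to V'$ are surjective and satisfy $\tilde r\alpha=\pi_2\beta$. Put
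\[
\pi=\pi_1\alpha,\qquad \rho=\nu\rho_2\beta,\qquad E=\alpha^*E_1+\beta^*E_2.
\]
Properties (1) and (2) hold by construction. The divisor $E$ is effective, Cartier, and disjoint from $U$, and
\[
\pi^*L\cong \beta^*\pi_2^*\nu^*L\otimes\CO(\alpha^*E_1)\cong\rho^*L\otimes\CO(E).\qedhere
\]
\end{proof}

\begin{example}[A fourfold of degree one]\label{ex1}
Let $a_1,\ldots,a_4>1$ be pairwise coprime with product $d$, and consider
\[
X=\Big\{x_0x_1^{d-1}+\sum_{i=1}^4y_i^{d/a_i}=0\Big\}\subset\PP(1,1,a_1,\ldots,a_4).
\]
This normal hypersurface avoids the singular points of the ambient space. Hence $L=\CO_X(1)$ is an ample line bundle, with $L^4=1$. The group $\Gm$ acts by $t\cdot(x_0,x_1,y)=(t^{d-1}x_0,t^{-1}x_1,y)$. The fixed locus consists of the surface $S=\{x_0=x_1=0\}$ and the two points of $X$ where $y=0$.

On $X$, the limit map is constant, and $E$ is the divisor $Z=\{x_0=0\}$, a cone over $S$. On $Z$, the limit map is the projection to $S$, and $E$ is the exceptional divisor of the blowup of the vertex.
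\end{example}

\section{Two Estimates}\label{sec:estimates}
The following lemmas do not involve the group. They are elementary, and arguments of the same kind are well known; compare \cite{ito} for the first and \cite{broustet} for the second. Recall that if $\tilde C$ is the normalization of a curve $C$, then $\mult_yC$ is the degree of the divisor on $\tilde C$ cut out by the maximal ideal $\fm_y$.

\begin{lemma}\label{lemma:fiber}
Let $q:Y\to F$ be a surjective morphism of projective varieties. Let $M$ and $N$ be nef line bundles on $Y$ and $F$ such that $M\cong q^*N\otimes\CO(E)$ for an effective Cartier divisor $E$. Let $y\notin\Supp E$ be a point at which $q$ is smooth and such that $z=q(y)$ is a smooth point of $F$. If $W$ is the component of $q^{-1}(z)$ containing $y$, then
\[
\eps(M;y)\geq\min\{\eps(N;z),\ \eps(M|_W;y)\}.
\]
\end{lemma}

\begin{proof}
Let $C$ be an irreducible curve through $y$. If $q$ contracts $C$, then $C\subset W$, and $M\cdot C\geq\eps(M|_W;y)\mult_yC$.

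Otherwise $C$ maps onto a curve $C'$ with some degree $e$. The divisor cut out by $\fm_z$ on $\tilde C$ has degree $e\mult_zC'$, and it contains the divisor cut out by $\fm_y$. Hence $e\mult_zC'\geq\mult_yC$. As $C\not\subset\Supp E$, we obtain
\[
M\cdot C\geq e\,(N\cdot C')\geq \eps(N;z)\,e\mult_zC'\geq\eps(N;z)\mult_yC.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:divisor}
Let $M$ be a nef line bundle on a normal projective variety $Y$. Assume that $M$ is numerically equivalent to an effective Cartier divisor $E$, and let $Z$ be any component of $E$. Then
\[
\eps(Y,M)\geq\min\{1,\ \eps(Z,M|_Z)\}.
\]
\end{lemma}

\begin{proof}
Since $Y$ is normal, it is smooth at the generic point of $Z$. By Lemma \ref{lemma:general}, we can choose a point $y\in Z$ which is smooth on both $Y$ and $Z$, lies on no other component of $E$, and satisfies $\eps(M|_Z;y)=\eps(Z,M|_Z)$.

Let $C$ be an irreducible curve through $y$. If $C\subset Z$, then $M\cdot C\geq\eps(Z,M|_Z)\mult_yC$. Otherwise $C\not\subset\Supp E$. A local equation of $E$ lies in $\fm_y$, so $M\cdot C=E\cdot C\geq\mult_yC$. The claim follows because $\eps(Y,M)\geq\eps(M;y)$.
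\end{proof}

\section{Localization}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Let $\delta$ denote the right hand side of the asserted inequality. We prove the following statement by induction on $d$:

\smallskip
\noindent\emph{If $Y$ is a projective $G$-variety of dimension $d$ and $j:Y\to X$ is a finite equivariant morphism such that $L_Y=j^*L$ is big, then $\eps(Y,L_Y)\geq\delta$.}
\smallskip

\noindent The case $Y=X$ is the inequality we want. For $d=0$ the statement holds by convention, so let $d\geq1$. By Lemma \ref{lemma:general} we may assume that $Y$ is normal. Apply Proposition \ref{prop:limit} to $Y$ and $L_Y$, and put
\[
q=j\circ\rho,\qquad F=q(Y')\subset X^G,\qquad M=\pi^*L_Y.
\]
Then $M\cong q^*(L|_F)\otimes\CO(E)$, and $\eps(Y,L_Y)=\eps(Y',M)$. By the assumption on $L$, one of the following two cases occurs.

\smallskip
\emph{Case 1: $L|_F$ is numerically trivial.} This includes the case that $F$ is a point. Now $M$ is numerically equivalent to $E$. Since $M$ is nef and big,
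\[
M^{d-1}\cdot E=M^d>0,
\]
so $E$ has a component $Z'$ with $M^{d-1}\cdot Z'>0$. By the projection formula, $Z=\pi(Z')$ is a prime divisor on $Y$ and $L_Y|_Z$ is big. The map $Z'\to Z$ is birational because $Y$ is normal. Moreover $Z$ is disjoint from $U$. It is therefore a component of the $G$-stable closed set $Y\setminus U$, and so it is $G$-stable. The inductive hypothesis and Lemma \ref{lemma:general} give
\[
\eps(Z',M|_{Z'})=\eps(Z,L_Y|_Z)\geq\delta.
\]
As $\delta\leq1$, Lemma \ref{lemma:divisor} shows that $\eps(Y',M)\geq\delta$.

\smallskip
\emph{Case 2: $\dim F>0$ and $L|_F$ is big.} Here $\eps(F,L|_F)\geq\delta$ by the definition of $\delta$. By Kodaira's lemma, a positive multiple of $L_Y$ is the sum of an ample divisor and an effective Cartier divisor $D$. Thus $L_Y$ is big on every subvariety not contained in $\Supp D$. By generic smoothness, there is a dense open set $U^\circ\subset U\setminus\Supp D$ on which $q$ is smooth and which maps into the smooth locus of $F$.

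Using Lemma \ref{lemma:general}, choose $z\in q(U^\circ)$ with $\eps(L|_F;z)=\eps(F,L|_F)$. Let $W'$ be a component of $q^{-1}(z)$ meeting $U^\circ$, and set $W=\pi(W')$. Since $q$ is constant on the $G$-orbits in $U$, the set $q^{-1}(z)\cap U$ is $G$-stable. Hence so are its component $W'\cap U$ and the closure $W$ of this component in $Y$. The map $W'\to W$ is birational, $L_Y|_W$ is big, and $\dim W=d-\dim F<d$. By induction,
\[
\eps(W',M|_{W'})=\eps(W,L_Y|_W)\geq\delta.
\]
Choose $y\in W'\cap U^\circ$ with $\eps(M|_{W'};y)=\eps(W',M|_{W'})$. As $y\in U$, it does not lie on $E$. Lemma \ref{lemma:fiber} now gives $\eps(Y',M)\geq\eps(M;y)\geq\delta$.

\smallskip
This completes the induction. The last assertion of the theorem follows from Theorem \ref{thm:known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An ample line bundle is big on every subvariety, and a nef line bundle on a curve is big or numerically trivial. Thus Theorem \ref{thm:loc} applies in both cases. Every subvariety $F$ occurring in it has dimension at most two, so $\eps(F,L|_F)\geq1$ by Theorem \ref{thm:known}. We conclude by Lemma \ref{lemma:general}.
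\end{proof}

Recall that the \emph{complexity} of an action of a connected reductive group is the codimension of a general orbit of a Borel subgroup.

\begin{cor}\label{cor:classes}
Conjecture \ref{conj} holds for ample line bundles on a projective variety $X$ in each of the following cases:
\begin{enumerate}
\item a connected reductive group, for example a torus, acts on $X$ with complexity at most two;
\item $X$ is smooth and has a vector field whose zero locus is non-empty of dimension at most two;
\item $X$ is a threefold with a non-trivial action of $\Ga$ or $\Gm$.
\end{enumerate}
If ``two'' is replaced by ``one'' in (1) or (2), it holds for all nef and big line bundles.
\end{cor}

\begin{proof}
In case (1), let $G$ be a Borel subgroup. By a theorem of Vinberg \cite{vinberg}, see also \cite[Theorem 2.2]{knop}, the codimension of a general $G$-orbit in any $G$-stable subvariety of $X$ is at most the complexity of $X$. In particular, the complexity bounds the dimension of each component of $X^G$.

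In case (2), let $G$ be the Zariski closure in $\Aut^0(X)$ of the flow of the vector field. This is a connected commutative algebraic group, and $X^G$ is the zero locus. If $x$ is a zero, then $G$ acts faithfully on $\CO_{X,x}/\fm_x^k$ for large $k$, so $G$ is linear.

In case (3), the fixed locus is a proper closed subset of a threefold. In each case Theorem \ref{thm:main} applies.
\end{proof}

We also record the usual consequences of the bound $\eps\geq1$.

\begin{cor}\label{cor:adjoint}
In the situation of Theorem \ref{thm:main}, assume that $X$ is smooth of dimension $n$.
\begin{enumerate}
\item For $m\geq n+1$, the bundle $K_X+mL$ separates $(m-n-1)$-jets at a general point. In particular,
\[
h^0(X,K_X+mL)\geq\binom{m-1}{n}.
\]
\item If $L$ is ample and $\omega$ is a K\"ahler form in $c_1(L)$, then every standard ball of radius $R$ with $\pi R^2<1$ embeds symplectically into $(X,\omega)$. That is, the Gromov width is at least one.
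\end{enumerate}
\end{cor}

\begin{proof}
Let $\mu$ be the blowup of a point $x$ with $\eps(L;x)\geq1$. The divisor
\[
m\mu^*L-(m-1)D_x=\mu^*L+(m-1)(\mu^*L-D_x)
\]
is nef and big. By Kawamata--Viehweg vanishing on the blowup,
\[
H^1\big(X,\CO(K_X+mL)\otimes\fm_x^{m-n}\big)=0.
\]
Thus the global sections surject onto a space isomorphic to $\CO_{X,x}/\fm_x^{m-n}$, of dimension $\binom{m-1}{n}$. Surjectivity is an open condition on $x$, which proves (1). Part (2) follows from the theorem of McDuff and Polterovich that the Gromov width of $(X,\omega)$ is at least $\eps(L;x)$, see \cite{MP} and \cite[Theorem 5.1.22]{PAG}.
\end{proof}

\begin{remark}
We do not settle Conjecture \ref{conj} for all nef and big line bundles when $\dim X^G=2$. By Theorem \ref{thm:loc}, the only case left is that in which $X^G$ contains a surface $F$ with $(L|_F)^2=0$ on which $L$ is not numerically trivial.
\end{remark}

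\section{Sharpness}\label{sec:sharp}
The bounds in Theorem \ref{thm:main} and Corollary \ref{cor:adjoint} are attained by $(\PP^n,\CO(1))$. The bound on the Seshadri constant is also attained by line bundles with very few sections.

\begin{example}
We return to Example \ref{ex1}. The fixed locus has dimension two, and $\eps(X,L)^4\leq L^4=1$. Hence $\eps(X,L)=1$, although $H^0(X,L)$ is spanned by $x_0$ and $x_1$. The induction passes from $X$ to the cone $Z$ by Case 1, and from $Z$ to one of its rulings by Case 2.
\end{example}

The term coming from the fixed locus cannot be omitted from Theorem \ref{thm:loc}.

\begin{example}
Let $N$ be ample on a projective variety $F$. Let $\Gm$ act on the second factor of $X=F\times\PP^1$, and put $L=N\boxtimes\CO(1)$. The fixed locus consists of two copies of $F$. Considering curves in the fibers of the two projections, we find $\eps(X,L)\leq\min\{1,\eps(F,N)\}$, and Lemma \ref{lemma:fiber} gives equality.

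Together with Theorem \ref{thm:loc}, this shows that for ample line bundles and each $f\geq1$, the optimal lower bound for non-trivial actions with $\dim X^G\leq f$ equals the optimal lower bound for arbitrary varieties of dimension at most $f$. In particular, extending part (1) of Theorem \ref{thm:main} to three-dimensional fixed loci is equivalent to proving the conjecture for all polarized threefolds.
\end{example}

Finally, the group action does not give any bound at special points. The following is an equivariant variant of Miranda's example \cite[Example 5.2.1]{PAG}.

\begin{prop}
For every $k\geq 2$, there are a smooth projective surface $X$ with a non-trivial $\Gm$-action, an ample line bundle $L$, and a point $x\in X$ with $\eps(L;x)\leq 1/k$.
\end{prop}

\begin{proof}
The irreducible curve $\{v^kw=u^{k+1}\}\subset\PP^2$ is invariant under $t\cdot(u:v:w)=(t^ku:t^{k+1}v:w)$. It has multiplicity $k$ at $x=(0:0:1)$, and it is smooth at the fixed point $(0:1:0)$. Blow up the latter point, then the point above it on the strict transform of the curve, and so on, $(k+1)^2+1$ times in all. Each center is a fixed point, so the action lifts to the resulting surface $X$. The strict transform $C$ satisfies $C^2=-1$, and the last exceptional curve $D$ satisfies $D^2=-1$ and $D\cdot C=1$.

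Let $A$ be an ample divisor on $X$, and put $N=A+(A\cdot C)C$. Then $N\cdot C=0$, the degree of $N$ is positive on every other irreducible curve, and $N^2=N\cdot A>0$. The divisor $L=D+2N$ has $L\cdot C=1$ and $L\cdot D\geq 1$, and it is positive on all remaining curves. Moreover $L^2=-1+4D\cdot N+4N^2>0$. By the Nakai--Moishezon criterion $L$ is ample, and $\eps(L;x)\leq L\cdot C/\mult_xC=1/k$.
\end{proof}

\end{document}
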